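\documentclass[11pt,oneside,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm,a4paper]{geometry}
\usepackage[square]{natbib}
\usepackage[breaklinks=true]{hyperref}
\renewcommand{\cite}{\citep}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bigo}{\mathrm{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\dW}{d_{\mathrm W}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\Beta}{Beta}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\TI}{TI}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

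\title{\bf\large\MakeUppercase{Sharp rates for the stationary distributions of two-island Wright-Fisher and seed-bank models}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The stationary distributions of the two-island Wright-Fisher chain and of the seed-bank chain can be approximated by that of a two-island diffusion or, after pooling the two populations, by a beta distribution. For populations of order $N$ with weak mutation and $N^\epsilon$ migrants per generation, Gan and Wilke-Berenguer bounded the two errors for smooth test functions by $\bigo(N^{\max\{2\epsilon-1,-1/2\}})$ and $\bigo(N^{-\epsilon/2})$. We show that, with a small change to the mutation rates of the diffusion, the optimal orders are $N^{-1}$ and $N^{-\epsilon}$ for all $\epsilon\in[0,1]$, unless nearly everyone migrates. The beta bound holds in Wasserstein distance. For the two-island chain, the Wasserstein distance between the joint laws has exact order $N^{\epsilon/2-1}$. We also find the rates when nearly everyone migrates, and we settle a conjecture of the same authors on the strong migration limit of the diffusion. The proofs use Stein's method, with a Stein equation in discrete time and Stein factors that improve in the direction of migration.
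\end{abstract}

\section{Introduction}
Models of subdivided populations are usually analysed through their diffusion limits. This paper determines the order of the resulting error, at stationarity, for the two-island Wright-Fisher model and the seed-bank model. We start with their definitions.

There are two haploid populations, of sizes $N$ and $M$, and two genetic types. The state $Z=(X,Y)$ records the proportion of type $1$ in each population. Let $p_1,p_2,q_1,q_2$ be mutation probabilities, put $p=p_1+p_2$ and $q=q_1+q_2$, and write
\[
\tilde X=p_1+(1-p)X,\qquad \tilde Y=q_1+(1-q)Y .
\]
Fix an integer $1\le c\le\min\{N,M\}$. The next state $Z'=(X',Y')$ is produced in two steps.
\begin{enumerate}
\item \emph{Reproduction.} Draw $N\hat X\sim\Bin(N,\tilde X)$. In the \emph{two-island model}, draw $M\hat Y\sim\Bin(M,\tilde Y)$ independently. In the \emph{seed-bank model} the second population is dormant, so $q_1=q_2=0$ and $\hat Y=Y$.
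\item \emph{Migration.} Sample $c$ individuals without replacement from each population and exchange the samples. If these contain $H_1$ and $H_2$ individuals of type $1$, then $NX'=N\hat X-H_1+H_2$ and $MY'=M\hat Y-H_2+H_1$.
\end{enumerate}
Given $Z$, the counts $N\hat X-H_1\sim\Bin(N-c,\tilde X)$ and $H_1\sim\Bin(c,\tilde X)$ are independent, and likewise on the second island of the two-island model. These are therefore the chains studied in \cite{GW}; the seed-bank model goes back to \cite{BGKW}. Each chain has a unique stationary distribution $\pi_N$, since $(0,0)$ can be reached from every state. We set $\theta=1$ for the two-island model and $\theta=0$ for the seed-bank model.

Mutation is weak throughout. That is, for a fixed $R\ge1$,
\begin{equation}\label{eq:weak}
N/M,\ Np_1,\ Np_2\in[1/R,R],\qquad\text{and}\qquad Nq_1,\ Nq_2\in[1/R,R]\ \text{ if }\theta=1 .
\end{equation}
The constants implied by $\lesssim$, $\gtrsim$, $\asymp$ and $\bigo(\cdot)$, and constants called $C$, depend only on $R$. In particular they do not depend on $c$.

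The closest earlier work is \cite{GW}. For $c\asymp N^\epsilon$ it bounds the error of the diffusion approximation by $\bigo(N^{\max\{2\epsilon-1,-1/2\}})$ for monomials, and the error of the beta approximation by $\bigo(N^{-\epsilon/2})$ for test functions with a Lipschitz second derivative. For a single Wright-Fisher population, \cite{GRR} gives the rate $N^{-1/2}$. The rate $N^{-1}$ has been obtained for test functions with six derivatives \cite{EN} and, for several types, with four derivatives \cite{BG,CXXZ}. For the Moran model, whose stationary distribution is explicit, see \cite{Fulman} and the Wasserstein bound of \cite{GS}. That strong migration produces a one-population limit is classical \cite{Nagylaki}, as is the corresponding statement for short dormancy \cite{KKL}.

\subsection{Approximating distributions}
Let $\sigma(x)=x(1-x)$. The two-island diffusion on $[0,1]^2$ has generator
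\begin{equation}\label{eq:gen}
\cA=\tfrac\alpha2\sigma(x)\partial_x^2+\tfrac\beta2\sigma(y)\partial_y^2+[a_1-ax+c_1(y-x)]\partial_x+[b_1-by+c_2(x-y)]\partial_y ,
\end{equation}
where $a=a_1+a_2$ and $b=b_1+b_2$; see \cite{BBGW}. As in \cite{GW}, its stationary distribution is denoted by $\TI(a_1,a_2,b_1,b_2,c_1,c_2,\alpha,\beta)$. We approximate $\pi_N$ by the distribution $\pi=\TI$ with
\begin{equation}\label{eq:par}
a_i=2Np_i,\quad b_i=2Nq_i,\quad c_1=2c,\quad c_2=\gamma c_1,\quad \alpha=2,\quad\beta=2\theta\gamma,\qquad\text{where }\gamma=N/M .
\end{equation}
For $Z\sim\pi_N$, we approximate the law of the pooled frequency $W=(NX+MY)/(N+M)$ by
\begin{equation}\label{eq:parB}
\pi_B=\Beta(m_1,m_2),\qquad m_i=\begin{cases}2(Np_i+Mq_i)&\text{if }\theta=1,\\ 2(N+M)p_i&\text{if }\theta=0.\end{cases}
\end{equation}

Write $\mu h=\int h\,d\mu$, and let $|h|_k$ be the largest supremum norm of a partial derivative of $h$ of order $k$. Define
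\[
d_k(\mu,\mu')=\sup\{|\mu h-\mu'h|:\ h\in \mathrm C^k,\ |h|_1,\dots,|h|_k\le1\}.
\]
Then $\dW=d_1$ is the Wasserstein distance for the $\ell^1$ metric, and $d_4\le\dW$. A bound on $d_4$ covers every monomial.

\subsection{Main results}
In the next two theorems, $c\asymp N^\epsilon$ for some $\epsilon\in[0,1]$, $N$ is sufficiently large, and $c/N+c/M\le2-1/R$. The last condition is automatic when $\epsilon<1$.

\begin{theorem}\label{thm:mainWF}
For the two-island Wright-Fisher model:
\begin{enumerate}
\item $d_4(\pi_N,\pi)\asymp N^{-1}$ and $\dW(\pi_N,\pi)\asymp N^{\epsilon/2-1}$.
\item $\dW(\law(W),\pi_B)\lesssim N^{-\epsilon}$, and this order is attained whenever $p=q$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:mainSB}
For the seed-bank model:
\begin{enumerate}
\item $d_4(\pi_N,\pi)\asymp N^{-1}$.
\item $\dW(\law(W),\pi_B)\asymp N^{-\epsilon}$.
\end{enumerate}
\end{theorem}

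Thus, for smooth test functions, the diffusion approximation is as accurate under strong migration as under weak migration. Section~2 states bounds for every value of $c$ and discusses them, together with the conjecture of \cite{GW}. Section~3 contains the proofs.

\section{Full results \& additional discussion}
On average, migration multiplies the difference between the two frequencies by $1-\kappa$, where $\kappa$ is defined below. All the rates can be expressed through
\[
\kappa=\frac cN+\frac cM\in(0,2],\qquad \ell=1+N\kappa(2-\kappa).
\]
We shall see that $\E(X-Y)^2$ has order $1/\ell$. The next four theorems assume \eqref{eq:weak} and allow any $1\le c\le\min\{N,M\}$.

\begin{theorem}\label{thm:smooth}
In both models, $d_4(\pi_N,\pi)\lesssim\kappa/\ell$.
\end{theorem}

\begin{theorem}\label{thm:beta}
In both models, $\dW(\law(W),\pi_B)\lesssim1/\ell$.
\end{theorem}

\begin{theorem}\label{thm:wass}
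In the two-island model, $\dW(\pi_N,\pi)\lesssim\kappa/\sqrt\ell$. The same holds in the seed-bank model if $\kappa\ge1/R$.
\end{theorem}

\begin{theorem}\label{thm:lower}
There is $N_0=N_0(R)$ such that, for $N\ge N_0$ and in both models,
\[
d_4(\pi_N,\pi)\gtrsim\kappa/\ell,\qquad \dW(\pi_N,\pi)\gtrsim\kappa/\sqrt\ell .
\]
Moreover $\dW(\law(W),\pi_B)\gtrsim1/\ell$ in the seed-bank model, and in the two-island model with $p=q$.
\end{theorem}

If $\kappa\le2-1/R$ then $\ell\asymp c\asymp N\kappa$, so Theorems~\ref{thm:mainWF} and~\ref{thm:mainSB} follow. One upper bound remains open: we do not know whether $\dW(\pi_N,\pi)\lesssim\sqrt c/N$ in the seed-bank model when $c=\mathrm o(N)$. Our smoothing estimate, Lemma~\ref{lem:smoothing}, needs reproduction in both populations. Also, unlike \cite{GW}, we do not compute explicit constants.

\begin{remark}
The beta parameters \eqref{eq:parB} are those of \cite{GW}. The diffusion used there has our $a_i$ and $b_i$ multiplied by $1-c/N$ and $1-c/M$. Let $\cA'$ be its generator and $\pi'$ a stationary distribution. If $f$ solves the Stein equation \eqref{eq:stein}, then Lemma~\ref{lem:decay} gives $|\pi'h-\pi h|=|\pi'(\cA-\cA')f|\lesssim|h|_1c/N$. In the setting of Theorems~\ref{thm:mainWF} and~\ref{thm:mainSB} we therefore have $d_4(\pi_N,\pi')\lesssim N^{\epsilon-1}$. So the earlier rate improves for every $\epsilon$ even without the change of parameters.
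\end{remark}

\begin{remark}
If $c=N=M$, the populations trade places without mixing and $\ell=1$. The proof of Theorem~\ref{thm:lower} then shows that the beta approximation can fail already for the first two moments. A restriction on $\kappa$ is thus also needed at the endpoint $\epsilon=1$ of \cite[Theorems 1.1(2) and 1.2(2)]{GW}.
\end{remark}

\begin{remark}
The proof of Theorem~\ref{thm:beta} applies to the classical one-population chain $NX'\sim\Bin(N,\tilde X)$, on taking $W=X$, $U=0$ and $\tau=1/(2N)$ there. It gives $\dW(\law(X),\Beta(2Np_1,2Np_2))\lesssim1/N$, which is optimal because $NX$ is an integer. For two types, one derivative of the test function is therefore enough for the rate of \cite{EN,BG}.
\end{remark}

Our last theorem concerns the diffusion alone.

\begin{theorem}\label{thm:diff}
Let $a_1,a_2,\alpha,\gamma\in[1/R,R]$, $b_1,b_2,\beta\in[0,R]$ and $c_1\ge1$. Let $(X,Y)\sim\TI(a_1,a_2,b_1,b_2,c_1,\gamma c_1,\alpha,\beta)$ and set
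\[
m_i=\frac{2(1+\gamma)(\gamma a_i+b_i)}{\gamma^2\alpha+\beta}.
\]
Then
\[
\E(X-Y)^2\lesssim\frac1{c_1},\qquad \dW\Big(\law\Big(\frac{\gamma X+Y}{1+\gamma}\Big),\Beta(m_1,m_2)\Big)\lesssim\frac1{c_1}.
\]
In particular, $X$ and $Y$ converge in distribution to $\Beta(m_1,m_2)$ as $c_1\to\infty$.
\end{theorem}

This settles \cite[Conjecture 2.7]{GW}. For $\TI(a_1,a_2,\gamma b_1,\gamma b_2,c_1,\gamma c_1,2,2\gamma)$ the limit is $\Beta(a_1+b_1,a_2+b_2)$, as conjectured. For the seed-bank diffusion $\TI(a_1,a_2,0,0,c_1,\gamma c_1,2,0)$ the limit is also beta, but its parameters are $(1+1/\gamma)a_i$ rather than the conjectured $a_i$.

\section{Proofs of main results}
We first describe the form of Stein's method that we use. We then collect estimates for the diffusion and for the chains, and prove the theorems in turn. The upper bounds are trivial for bounded $N$, so we take $N$ large. Bernstein approximation does not increase any $|h|_k$, so in the upper bounds we take $h$ to be a polynomial. The semigroups below preserve polynomials of a given degree, which justifies all differentiations.

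\subsection{Introduction to Stein's method}
Let $P_t$ be the semigroup of $\cA$ and let $\bar h=h-\pi h$. The generator method of \cite{Barbour} bounds $\pi_N\bar h$ through the equation
\begin{equation}\label{eq:stein}
\cA f=\bar h,\qquad f=-\int_0^\infty P_t\bar h\,dt .
\end{equation}
This suffices for smooth $h$. For Lipschitz $h$ we instead compare one generation with the diffusion run for the corresponding time $\delta=1/(2N)$, using
\begin{equation}\label{eq:dstein}
(I-P_\delta)(h+\delta^{-1}F)=\bar h,\qquad F=\delta\sum_{k\ge1}P_{k\delta}\bar h .
\end{equation}
Such telescoping sums are familiar from the analysis of Euler schemes; see for example \cite{PP}. They are useful here because the two one-step laws can be coupled closely, even at the boundary.

We use the following notation, with capital letters for the corresponding random variables:
\begin{gather*}
z=(x,y),\qquad \rho=\frac{\gamma}{1+\gamma},\qquad w=\rho x+(1-\rho)y,\qquad u=x-y,\qquad \omega=\sigma+\delta,\\
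\mathbf e=(1,-\gamma),\qquad D=\partial_x-\gamma\partial_y,\qquad \lambda=(1+\gamma)c_1 .
\end{gather*}
Then $\cA=\cA_0+\cM$, where $\cM=-c_1uD$ and $\cA_0$ is the generator without migration. Note that $\cM w=0$ and $\cM u=-\lambda u$. Let $P^0_t$ be the semigroup of $\cA_0$. Let $K$ and $S$ be the kernels of the reproduction and migration steps, so that $\pi_NKS=\pi_N$. Let $Q_t$ be the semigroup of
\[
\cB=\sigma(w)\partial_w^2+(m_1-mw)\partial_w,\qquad m=m_1+m_2,
\]
whose stationary distribution is $\Beta(m_1,m_2)$. We often use the elementary relations
\begin{gather}
\kappa=\lambda\delta\asymp c\delta,\qquad \ell\lesssim c\lesssim N,\qquad \delta\lesssim\kappa/\ell,\notag\\
|u|+\sigma(x)+\sigma(y)\lesssim\sigma(w)\le|u|+\min\{\sigma(x),\sigma(y)\}.\label{eq:sig}
\end{gather}

\subsection{Stein's method for the TI distribution}
In this subsection $c_2=\gamma c_1$, with $a_1,a_2,\alpha,\gamma\asymp1$ and $0\le b_1,b_2,\beta\lesssim1$. We assume either $c_1\ge1$, or $c_1=0$ and $b_1,b_2\asymp1$. The second case covers $P^0_t$ for the two-island model. It also covers $Q_t$, by taking functions of $x$ alone. The letter $\nu$ denotes a positive constant that depends only on $R$ and may decrease from line to line.

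The first lemma uses the maximum principle in the manner of \cite{Ethier}.

\begin{lemma}\label{lem:decay}
For polynomials $g$ and $1\le k\le4$, we have $|P_tg|_k\lesssim e^{-\nu t}|g|_k$.
\end{lemma}
\begin{proof}
Let $\zeta=c_2/(c_1+a/2)$ if $c_1\ge1$, and $\zeta=1$ if $c_1=0$. Then $\zeta\asymp1$. For $i+j=k$, the functions $V_{ij}=\zeta^j\partial_x^i\partial_y^jP_tg$ satisfy
\[
\partial_tV_{ij}=\cA_{ij}V_{ij}-d_{ij}V_{ij}+ic_2\zeta^{-1}V_{i-1,j+1}+jc_1\zeta V_{i+1,j-1},
\]
where $\cA_{ij}=\cA+\frac{i\alpha}2\sigma'(x)\partial_x+\frac{j\beta}2\sigma'(y)\partial_y$ and $d_{ij}=\alpha\binom i2+\beta\binom j2+i(a+c_1)+j(b+c_2)$. On the boundary, the normal diffusion coefficient of $\cA_{ij}$ vanishes and its drift does not point outwards. Hence $\cA_{ij}V\le0$ wherever $V$ attains its maximum on the closed square. The last three coefficients in the display sum to at most $-ia/2-j\zeta a/2$ if $c_1\ge1$, and to at most $-ia-jb$ if $c_1=0$. The last two are non-negative. So $e^{\nu t}\max_{i+j=k}\|V_{ij}\|_\infty$ is non-increasing.
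\end{proof}

In particular $P_t\bar h\to0$ exponentially fast, which justifies \eqref{eq:stein} and \eqref{eq:dstein}. Derivatives in the direction of migration are smaller than the others, because of the identity
\begin{equation}\label{eq:comm}
D\cA=(\cA-\lambda)D+\cC,\qquad \cC=\tfrac\alpha2\sigma'(x)\partial_x^2-\tfrac{\gamma\beta}2\sigma'(y)\partial_y^2-a\partial_x+\gamma b\partial_y .
\end{equation}

Next we show that $P_t$ smooths at a rate that does not depend on migration. We use a function-valued dual, an idea due to \cite{DH}; genealogical duals were applied to Stein factors in \cite{GRR,GW}. Put
\[
r_t(x)=\big(t(\sigma(x)+t)\big)^{-1/2},\qquad\text{so that}\qquad r_t\le1/t\quad\text{and}\quad\sigma r_t^2\le1/t .
\]

\begin{lemma}\label{lem:smoothing}
Suppose also that $\beta\asymp1$. For polynomials $g$ and $i+j\le4$,
\begin{align}
|\partial_x^i\partial_y^jP_tg|&\lesssim r_t(x)^ir_t(y)^j\|g\|_\infty,&&0<t\le2,\label{eq:S0}\\
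|\partial_x^i\partial_y^j\nabla P_tg|&\lesssim e^{-\nu t}r_t(x)^ir_t(y)^j|g|_1,&&t>0,\label{eq:S1}\\
\sigma(x)|\partial_xP_tg|+\sigma(y)|\partial_yP_tg|&\lesssim(t\wedge1)^{-1/2}\big(P_t(g^2)\big)^{1/2},&&t>0.\label{eq:S2}
\end{align}
\end{lemma}
\begin{proof}
A state of the dual consists of $n$ lineages, each placed on an island, and a function $G:\{0,1\}^n\to\mathbb R$. Let $\Phi[G](z)=\E G(\xi_1,\dots,\xi_n)$, where the $\xi_k$ are independent Bernoulli variables with mean $x$ or $y$ according to the island of lineage $k$. On the first island the transitions are as follows.
\begin{itemize}
\item Each pair merges at rate $\alpha$, and the two arguments of $G$ are identified.
\item Each lineage is removed at rate $a_1$ with its argument set to $1$, and at rate $a_2$ with its argument set to $0$.
\item Each lineage changes island at rate $c_1$.
\end{itemize}
On the second island the rates are $\beta,b_1,b_2,c_2$.

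Extend $G$ multilinearly, so that $\Phi[G]$ is its value at the vector of means. The listed transitions change $\Phi$ by $\sigma(x)\partial_k\partial_lG$, $(1-x)\partial_kG$, $-x\partial_kG$ and $(y-x)\partial_kG$ respectively. So the dual generator applied to $\Phi$ is $\cA\Phi$. Only finitely many states can be reached, and hence $P_t\Phi[G_0]=\E\Phi[G_t]$.

Start with $n_*$ lineages on each island, and let $G_0$ be $g$ evaluated at the two sample means. Then $\Phi[G_0]$ is a Bernstein polynomial of $g$. It has bounded degree and converges to $g$ as $n_*\to\infty$, so it suffices to find bounds that are uniform in $n_*$. No transition increases $\|G\|_\infty$ or $\sum_k\|\partial_kG\|_\infty$. Therefore
\[
\|G_t\|_\infty\le\|g\|_\infty,\qquad \sum_k\|\partial_kG_t\|_\infty\le2|g|_1 .
\]

Wherever they are placed, $n$ lineages merge at total rate at least $(\alpha\wedge\beta)n(n-2)/4$. Let $n_t$ be the number of lineages and $\varphi(t)=\E n_t^k$, where $1\le k\le4$. Jensen's inequality gives $\varphi'\le C-\nu\varphi^{1+1/k}$. Hence $\E n_t^k\lesssim(t\wedge1)^{-k}$.

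The $i$th derivative in $x$ of a product of Bernoulli$(x)$ laws has density
\[
i!\sum_{|J|=i}\prod_{k\in J}\frac{\xi_k-x}{\sigma(x)}
\]
with respect to that product. With at most $n$ factors, this density has $L^1$ norm at most $(2n)^i$. By orthogonality its $L^2$ norm is $\bigo((n/\sigma(x))^{i/2})$. Since $\min\{n,\sqrt{n/\sigma(x)}\}\lesssim(1+nt)r_t(x)$, every $G$ with $n$ arguments satisfies
\[
|\partial_x^i\partial_y^j\Phi[G]|\lesssim(1+nt)^{i+j}r_t(x)^ir_t(y)^j\|G\|_\infty .
\]
Taking expectations proves \eqref{eq:S0}. We also have $\partial_x\Phi[G]=\Phi[\sum_k\partial_kG]$, where the sum runs over the first island, and similarly for $\partial_y$. This proves \eqref{eq:S1} for $t\le2$. For larger $t$, write $P_t=P_1P_{t-1}$ and use Lemma~\ref{lem:decay}. Finally, the $L^2$ bound gives $\sigma(x)|\partial_x\Phi[G_t]|\le(n_t\Phi[G_t^2])^{1/2}$, and $G_t^2$ is the dual started from $G_0^2$. So \eqref{eq:S2} follows from the Cauchy-Schwarz inequality.
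\end{proof}

\subsection{Estimates for the Markov chains}
We quote two results. First, let $H$ be a sum of independent Bernoulli variables, with variance $v$. Rosenthal's inequality gives, for real $k\ge2$,
\begin{equation}\label{eq:ros}
\E|H-\E H|^k\le C_k(v^{k/2}+v).
\end{equation}
By \cite[Theorem 4]{Hoeffding} this also holds for hypergeometric $H$, with $v$ the variance under sampling with replacement. Second, let $\xi_i$ be independent and centred, with $s^2=\sum\E\xi_i^2>0$. By \cite{Rio} (see also \cite{Bobkov}), their sum can be coupled with a standard normal variable $\mathcal N$ so that, for an absolute constant $C$,
\begin{equation}\label{eq:rio}
\E\Big(\sum\xi_i-s\mathcal N\Big)^2\le Cs^{-2}\sum\E\xi_i^4 .
\end{equation}
The right side is at most $C$ when all $|\xi_i|\le1$. Below, $\|\cdot\|_k$ is the $L^k$ norm, and constants in $L^k$ bounds may depend on $k$.

\begin{lemma}\label{lem:couple}
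Let $V^*_t$ be the diffusion generated by $\cB$, with any $m_1,m_2\asymp1$, started at $x$. Let $0\le\tau\lesssim\delta$. Let $V=v_0+\ve H$, where $v_0$ is constant, $0<\ve\lesssim\delta$ and $H$ is a sum of independent Bernoulli variables. Suppose that $|\E V-x|\lesssim\delta$ and $s^2=\Var V\lesssim\delta\omega(x)$. Then $\|V-x\|_6$ and $\|V^*_\tau-x\|_6$ are $\bigo(\sqrt{\delta\omega(x)})$, and there is a coupling with
\[
\|V-V^*_\tau\|_2\lesssim\delta+\big|s-\sqrt{2\tau\sigma(x)}\big| .
\]
\end{lemma}
\begin{proof}
The moment bound for $V$ follows from \eqref{eq:ros}. Write $dV^*=(m_1-mV^*)dt+\sqrt{2\sigma(V^*)}\,dB$. By the Burkholder-Davis-Gundy inequality, $A=\sup_{t\le\tau}\|V_t^*-x\|_6$ satisfies $A\lesssim\delta+\sqrt{\delta(\sigma(x)+A)}$. Hence $A\lesssim\sqrt{\delta\omega(x)}$. For $t\le\tau$ it follows that
\[
\E\Big(\sqrt{\sigma(V_t^*)}-\sqrt{\sigma(x)}\Big)^2\le\min\{A,A^2/\sigma(x)\}\lesssim\delta .
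\]
The It\^o isometry now gives $\|V^*_\tau-x-\sqrt{2\sigma(x)}B_\tau\|_2\lesssim\delta$. Write $B_\tau=\sqrt\tau\,\mathcal N$, and use \eqref{eq:rio} to couple $V$ so that $\|V-\E V-s\mathcal N\|_2\lesssim\delta$.
\end{proof}

\begin{lemma}\label{lem:taylor}
Let $d\in\{1,2\}$, $k\in\{2,3\}$ and $z\in[0,1]^d$. Let $V,V^*$ be random points of $[0,1]^d$ with $\|V_i-z_i\|_6+\|V_i^*-z_i\|_6\lesssim\sqrt{\delta\omega(z_i)}$ for each $i$. Suppose that the polynomial $F$ satisfies $|\partial^{\mathbf j}\nabla F(z')|\le A\prod_i\omega(z_i')^{-j_i/2}$ for all $z'\in[0,1]^d$ and all multi-indices $\mathbf j$ of order $k$. If $T$ is the Taylor polynomial of $F$ at $z$ of degree $k$, then
\[
|\E(F-T)(V)-\E(F-T)(V^*)|\lesssim A\delta^{k/2}\|V-V^*\|_2 .
\]
\end{lemma}
\begin{proof}
Define a norm by $[v]=\sum_i|v_i|/\sqrt{\omega(z_i)}$. By concavity, $\omega(z_i+sv_i)\ge(1-s)\omega(z_i)$ when $z+v\in[0,1]^d$ and $0\le s\le1$. Taylor's formula for $\nabla F$ therefore gives
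\[
|\nabla(F-T)(z+v)|\lesssim A[v]^k\int_0^1(1-s)^{k/2-1}ds\lesssim A[v]^k .
\]
So $|(F-T)(V)-(F-T)(V^*)|\lesssim A|V-V^*|([V-z]+[V^*-z])^k$. Apply the Cauchy-Schwarz inequality.
\end{proof}

From now on $Z\sim\pi_N$. We record that
\begin{equation}\label{eq:step}
Z'=\hat Z+\frac{H_2-H_1}N\mathbf e,\qquad Z^\circ:=\E[Z'|Z]=\tilde Z-\frac cN\tilde U\mathbf e,\qquad \E[U'|Z]=(1-\kappa)\tilde U,
\end{equation}
where $\tilde Z=Z+\bigo(\delta)$. In particular $W'=\hat W$.

\begin{lemma}\label{lem:U}
In both models, $\|U\|_k+\|\hat U\|_k\lesssim\ell^{-1/2}$ for each $k\ge2$. Moreover $\E[U^2/\sigma(W)]\lesssim1/\ell$, where $0/0=0$.
\end{lemma}
\begin{proof}
By \eqref{eq:sig} all the variables are bounded, so we may assume $\ell\ge2$. By \eqref{eq:step} and \eqref{eq:ros}, $U'=(1-\kappa)U+\bigo(\delta)+\xi$, where $\E[\xi|Z]=0$ and $\|\xi\|_k\lesssim\sqrt\delta$. Iterating and applying Burkholder's inequality,
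\[
\|U\|_k\lesssim\frac{\delta}{\kappa(2-\kappa)}+\Big(\frac{\delta}{\kappa(2-\kappa)}\Big)^{1/2}\lesssim\ell^{-1/2}.
\]
Also $\|\hat U-U\|_k\lesssim\sqrt\delta\lesssim\ell^{-1/2}$.

The function $G=u^2/w$ is homogeneous of degree one on the positive quadrant. It is Lipschitz, and its second derivatives are $\bigo(1/w)$. Using the first fact when $|Z'-Z^\circ|>\tilde W/2$ and the second otherwise,
\[
G(Z')\le G(Z^\circ)+\nabla G(Z^\circ)\cdot(Z'-Z^\circ)+C|Z'-Z^\circ|^2/\tilde W .
\]
Here $\E[|Z'-Z^\circ|^2|Z]\lesssim\delta\tilde W$, and $G(Z^\circ)=(1-\kappa)^2G(\tilde Z)\le(1-\kappa)^2G(Z)+C\delta$. Stationarity gives $\kappa(2-\kappa)\E G(Z)\lesssim\delta$. Exchanging the types gives the same bound for $u^2/(1-w)$, and we add the two.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:smooth}}
Let $|h|_1,\dots,|h|_4\le1$, and let $f$ be as in \eqref{eq:stein}. By Lemma~\ref{lem:decay}, $|f|_k\lesssim1$ for $1\le k\le4$. By \eqref{eq:comm}, $(\lambda-\cA)Df=\cC f-Dh$, so
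\[
Df=\int_0^\infty e^{-\lambda s}P_s(\cC f-Dh)\,ds .
\]
A second use of Lemma~\ref{lem:decay} shows that $Df$ and its derivatives of order one and two are $\bigo(1/c)$. Hence $|\cM f|_1+|\cM f|_2\lesssim1$.

Given $Z$, the first and second moments of $\hat Z-Z$ agree with those prescribed by $\delta\cA_0$ up to $\bigo(\delta^2)$. Its third and fourth moments are $\bigo(\delta^2)$. Taylor expansion gives
\[
Kf-f=\delta\cA_0f+\bigo(\delta^2),\qquad K\cM f=\cM f+\bigo(\delta).
\]
Given $\hat Z$, the variable $(H_2-H_1)/N$ has mean $-c\hat U/N$ and variance $\bigo(c\delta^2)$. Expanding along $\mathbf e$ and using $D^2f=\bigo(1/c)$,
\[
Sf=f+\delta\cM f+\bigo(\kappa^2u^2/c+\delta^2).
\]
By Lemma~\ref{lem:U},
\[
0=\pi_N(KSf-f)=\delta\,\pi_N\cA f+\bigo\big(\kappa^2/(c\ell)+\delta^2\big).
\]
Dividing by $\delta$ gives $|\pi_N\bar h|\lesssim\kappa/\ell$.\qed

\subsection{Proof of Theorem~\ref{thm:beta}}
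The main error term has the form $\E[Ug(W)]$. In \cite{GW} such terms are bounded through $\|U\|_2$. The next lemma gains a second factor of that size, because $U$ relaxes before $W$ has moved far.

\begin{lemma}\label{lem:lag}
Let $Z_0,Z_1$ be identically distributed random points of $[0,1]^2$. Suppose that, for some $\ve>0$ and $r\le e^{-1}$,
\[
\E\frac{U_0^2}{\sigma(W_0)}\lesssim\ve,\qquad \E[U_1|Z_0]=rU_0+\bigo(\ve),\qquad \E[(W_1-W_0)^2|Z_0]\lesssim\ve(\sigma(W_0)+\ve).
\]
If $g\in\mathrm C^1[0,1]$ and $|g|+\sigma|g'|\lesssim1$, then $|\E[U_0g(W_0)]|\lesssim\ve$.
\end{lemma}
\begin{proof}
We have $|g(w')-g(w)|\lesssim|w'-w|/\sigma(w)$. This follows from the bound on $g'$ if $|w'-w|\le\sigma(w)/2$, and from the bound on $g$ otherwise. Using it with both orders of $w$ and $w'$,
\[
\sigma(W_1)\big(g(W_1)-g(W_0)\big)^2\lesssim\min\big\{|W_1-W_0|,\ (W_1-W_0)^2/\sigma(W_0)\big\}.
\]
Given $Z_0$, the right side has mean $\bigo(\ve)$: use the first entry if $\sigma(W_0)\le\ve$ and the second otherwise. Since the two laws are equal,
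\[
(1-r)\E[U_0g(W_0)]=\E\big[U_1\big(g(W_1)-g(W_0)\big)\big]+\bigo(\ve),
\]
and this is $\bigo(\ve)$ by the Cauchy-Schwarz inequality.
\end{proof}

We also need a standard estimate for the beta Stein equation; compare \cite{GR,Dobler}.

\begin{lemma}\label{lem:ode}
Let $m_1,m_2\asymp1$. If $F$ is a polynomial with $|F|_1+|\cB F|_1\lesssim1$, then $|F''|+\sigma|F'''|\lesssim1$.
\end{lemma}
\begin{proof}
The function $\psi=(\cB F)'+mF'=\sigma F'''+(m_1+1-(m+2)w)F''$ is bounded, and
\[
\big(w^{m_1+1}(1-w)^{m_2+1}F''\big)'=w^{m_1}(1-w)^{m_2}\psi .
\]
Integrating from the nearer endpoint bounds $F''$. The formula for $\psi$ then bounds $\sigma F'''$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:beta}]
Put $\tau=(N+\theta M)/(2(N+M)^2)\asymp\delta$. Since $W'=\hat W$, $X=W+(1-\rho)U$ and $Y=W-\rho U$,
\begin{align}
\mu_W&:=\E[W'-W|Z]=\tau(m_1-mW-k_1U),\label{eq:muW}\\
s^2&:=\Var(W'|Z)=\frac{N\sigma(\tilde X)+\theta M\sigma(\tilde Y)}{(N+M)^2}
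=2\tau\big[\sigma(W)+k_2\sigma'(W)U-k_3U^2\big]+\bigo(\delta^2).\label{eq:sW}
\end{align}
Here $k_1=\rho(1-\rho)(p-q)/\tau=\bigo(1)$. The pair $(k_2,k_3)$ is $(0,\rho(1-\rho))$ if $\theta=1$, and $(1-\rho,(1-\rho)^2)$ if $\theta=0$.

Let $|h|_1\le1$, $\bar h=h-\pi_Bh$ and $F=\tau\sum_{k\ge1}Q_{k\tau}\bar h$. By \eqref{eq:S1}, $|F'|\lesssim1$ and $|F'''|\lesssim\tau\sum_k(k\tau)^{-2}\lesssim1/\delta$. The operator $\partial\cB^2$ is $\sigma^2\partial^5+\bigo(\sigma)\partial^4$ plus bounded multiples of $\partial,\partial^2,\partial^3$. So \eqref{eq:S1} also gives $|\cB^2Q_th|_1\lesssim t^{-2}$. From
\[
\cB F=-Q_\tau\bar h+\sum_{k\ge1}\int_{k\tau}^{(k+1)\tau}\cB(Q_{k\tau}-Q_t)h\,dt
\]
we get $|\cB F|_1\lesssim1+\sum_kk^{-2}\lesssim1$. Together with Lemma~\ref{lem:ode}, these bounds give
\begin{equation}\label{eq:Fbeta}
|F'|+|F''|+\omega|F'''|\lesssim1 .
\end{equation}

Given $Z$, let $V^*$ be the $\cB$-diffusion at time $\tau$ started from $W$. By \eqref{eq:sig} and \eqref{eq:sW}, Lemma~\ref{lem:couple} applies to $W'$ and provides a coupling with
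\[
\Delta:=\E[(W'-V^*)^2|Z]^{1/2}\lesssim\delta+\sqrt{\delta U^2/\sigma(W)} .
\]
By Lemma~\ref{lem:U}, $\E\Delta\lesssim\delta+\sqrt{\delta/\ell}\lesssim1/\ell$. Stationarity and the analogue of \eqref{eq:dstein} for $Q_\tau$ give
\[
\E\bar h(W)=\E[h(W')-h(V^*)]+\tau^{-1}\E[F(W')-F(V^*)].
\]
The first term is at most $\E\Delta$ in absolute value. For the second, apply Lemma~\ref{lem:taylor} conditionally on $Z$, with $k=2$ and $A\lesssim1$. The first two conditional moments of $V^*-W$ are $\tau(m_1-mW)+\bigo(\delta^2)$ and $2\tau\sigma(W)+\bigo(\delta^2)$. Comparing them with \eqref{eq:muW} and \eqref{eq:sW},
\[
\E\bar h(W)=\E[Ug(W)]+\bigo(\E U^2+\delta+\E\Delta),\qquad g=-k_1F'+k_2\sigma'F'' .
\]
The error term is $\bigo(1/\ell)$, and $|g|+\sigma|g'|\lesssim1$ by \eqref{eq:Fbeta}.

It remains to apply Lemma~\ref{lem:lag} to the stationary chain at times $0$ and $n=\lceil1/\kappa\rceil$. Take $\ve=1/\ell\gtrsim n\delta$ and $r=(1-\kappa)^n\le e^{-1}$. The first hypothesis is Lemma~\ref{lem:U}, and the second follows by iterating \eqref{eq:step}. For the third, the increment $W_{j+1}-W_j$ has conditional mean $\bigo(\delta)$ and conditional variance $\bigo(\delta\omega(W_j))$. By concavity, $\E[\sigma(W_j)|Z_0]\le\sigma(W_0)+Cj\delta$. Hence $\E[(W_n-W_0)^2|Z_0]\lesssim n\delta(\sigma(W_0)+n\delta)$, as required.
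\end{proof}

\subsection{Proof of Theorem~\ref{thm:diff}}
In this subsection $Z$ has the TI law of the theorem. For $\ve>0$, the function $G=u^2/(w+\ve)$ satisfies $\cM G=-2\lambda G$. Its gradient is $\bigo(1)$ and its second derivatives are $\bigo(1/(w+\ve))$, so $|\cA_0G|\lesssim1$. From $\E\cA G(Z)=0$ we obtain $\E G(Z)\lesssim1/\lambda$. Letting $\ve\to0$ and exchanging the types gives $\E[U^2/\sigma(W)]\lesssim1/\lambda$, which implies the first claim.

Run the stationary diffusion for time $t=1/\lambda$. Then $\E[U_t|Z_0]=e^{-1}U_0+\bigo(t)$. The process $W$ has bounded drift, and its quadratic variation grows at rate $\bigo(\sigma(W))$. As in the previous proof, $\E[(W_t-W_0)^2|Z_0]\lesssim t(\sigma(W_0)+t)$. So Lemma~\ref{lem:lag} applies with $\ve=1/\lambda$.

Let $|h|_1\le1$, let $\bar h$ be $h$ centred under $\Beta(m_1,m_2)$, and put $f=-\int_0^\infty Q_t\bar h\,dt$. Lemmas~\ref{lem:decay} and~\ref{lem:ode} give $|f'|+|f''|+\sigma|f'''|\lesssim1$. Substituting $x=w+(1-\rho)u$ and $y=w-\rho u$ in \eqref{eq:gen},
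\[
\cA[f(w)]=\frac{\gamma^2\alpha+\beta}{2(1+\gamma)^2}\,\cB f(w)+ug(w)+\bigo(u^2),
\]
where $g$ is a linear combination of $f'$ and $\sigma'f''$ with bounded constant coefficients. The left side has mean zero and $\cB f=\bar h$. Hence $|\E\bar h(W)|\lesssim1/\lambda$.\qed

\subsection{Proof of Theorem~\ref{thm:wass}}
With the parameters \eqref{eq:par}, the beta law in Theorem~\ref{thm:diff} is $\pi_B$. By that theorem, Theorem~\ref{thm:beta} and Lemma~\ref{lem:U}, both $\pi$ and $\pi_N$ are within Wasserstein distance $\bigo(\ell^{-1/2})$ of the image of $\pi_B$ under $w\mapsto(w,w)$. This settles the case $\kappa\ge1/R$ in both models.

For the rest of this subsection, $\theta=1$ and $\kappa\le1$. Then $\ell\asymp c$, and we must show that $\dW(\pi_N,\pi)\lesssim\delta\sqrt c$. Our bounds on the Stein factors grow logarithmically at the boundary, so we introduce
\[
\Lambda(z)=-\log\omega(x)-\log\omega(y),\qquad \Gamma(z)=(|u|+c^{-1/2})\Lambda(z).
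\]
The function $\Lambda$ is convex, and $\Lambda\gtrsim1$.

\begin{lemma}\label{lem:neg}
There is $\eta=\eta(R)\in(0,1/2]$ with the following property. If $\mu$ is $\pi_N$, $\pi_NK$, or $\pi_NP^0_s$ with $s\le\delta$, then $\mu[\omega(x)^{-\eta}+\omega(y)^{-\eta}]\lesssim1$. Consequently, each moment of $\Lambda$ under $\mu$ is $\bigo(1)$, and $\mu\Gamma\lesssim c^{-1/2}$.
\end{lemma}
\begin{proof}
Put $\ve=1/N+1/M$ and $\psi(x)=x(x+\ve)^{-\eta}$. This function is increasing and concave on $[0,\infty)$. Given $Z$, the count $NX'$ is a sum of independent Bernoulli variables, so $\E[X'^2|Z]\le X^\circ(X^\circ+\ve)$. Jensen's inequality under the size-biased law gives $\E[X'^{1-\eta}|Z]\ge\psi(X^\circ)$, and likewise for $Y'$. By concavity,
\[
\E[NX'^{1-\eta}+MY'^{1-\eta}|Z]\ge N\psi(X^\circ)+M\psi(Y^\circ)\ge N\psi(\tilde X)+M\psi(\tilde Y).
\]
Since $\tilde X\ge(1-p)(X+p_1)$, we have $\psi(\tilde X)\ge\psi(X+p_1)-C\delta$. With $x_*=x+p_1+\ve$, the inequality $x^{1-\eta}x_*^\eta\le(1-\eta)x+\eta x_*$ yields
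\[
\psi(x+p_1)-x^{1-\eta}\ge\big(p_1-\eta(p_1+\ve)\big)x_*^{-\eta}\gtrsim\delta(x+\delta)^{-\eta}
\]
if $\eta$ is small. The same holds on the second island. Stationarity now gives $\E(X+\delta)^{-\eta}+\E(Y+\delta)^{-\eta}\lesssim1$. Exchanging the types completes the case $\mu=\pi_N$.

For any $x,x'\in[0,1]$, distinguishing whether or not $|x'-x|\le\omega(x)/2$ shows that
\[
\frac{\omega(x)}{\omega(x')}\le2+\frac{4(x'-x)^2}{\delta\omega(x)} .
\]
By the moment bounds in Lemma~\ref{lem:couple}, the right side has bounded mean when $x'$ results from a step of $K$ or $P_s^0$. Jensen's inequality gives the other two cases. Finally, $\mu[u^2]\lesssim1/c$ by Lemmas~\ref{lem:couple} and~\ref{lem:U}, and the bound on $\mu\Gamma$ follows.
\end{proof}

Fix a polynomial $h$ with $|h|_1\le1$. Let $v_t=P_t\bar h$, and let $F$ be as in \eqref{eq:dstein}. Put $\mathbf r_t=r_t(x)+r_t(y)$. For $t\ge\delta$ we have $r_t\le\min\{(t\omega)^{-1/2},t^{-1}\}$, so comparison with an integral gives
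\begin{equation}\label{eq:sum}
\delta\sum_{k\ge1}e^{-\nu k\delta}\mathbf r_{k\delta}\lesssim\Lambda .
\end{equation}

\begin{lemma}\label{lem:factors}
For $0\le s\le\delta$, the function $F_s=P_sF$ satisfies
\[
|\nabla F_s|+|\nabla^2F_s|+c|DF_s|\lesssim\Lambda,\qquad \sigma(w)|\nabla DF_s|\lesssim\Gamma .
\]
\end{lemma}
\begin{proof}
The bounds on $\nabla F_s$ and $\nabla^2F_s$ follow from \eqref{eq:S1} and \eqref{eq:sum}. For the others, fix $t>0$. Let $\psi(x)=(x+t)^{-1}+(1-x+t)^{-1}$ and $\Psi=\gamma\psi(x)+\psi(y)$, so that $\Psi\asymp t\mathbf r_t^2$. By convexity, $\cM\Psi=-c_2(x-y)(\psi'(x)-\psi'(y))\le0$. Also $\cA_0\Psi\le C\Psi/t$. Gronwall's inequality gives $P_{t'}(\mathbf r_t^2)\lesssim\mathbf r_t^2$ for $t'\le t$.

By \eqref{eq:comm},
\[
Dv_t=e^{-\lambda t/2}P_{t/2}Dv_{t/2}+\int_0^{t/2}e^{-\lambda t'}P_{t'}\cC v_{t-t'}\,dt' .
\]
Here $|Dv_{t/2}|\lesssim1$ and $|\cC v_{t-t'}|\lesssim e^{-\nu t}\mathbf r_t$, by \eqref{eq:S1}. Using \eqref{eq:S2} for the second line,
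\begin{align*}
|Dv_t|&\lesssim e^{-\lambda t/2}+\lambda^{-1}e^{-\nu t}\mathbf r_t,\\
\sigma(x)|\partial_xDv_t|+\sigma(y)|\partial_yDv_t|&\lesssim(t\wedge1)^{-1/2}e^{-\lambda t/2}+\lambda^{-1/2}e^{-\nu t}\mathbf r_t .
\end{align*}
Multiply by $\delta$ and sum over $t=k\delta+s$, $k\ge1$. By \eqref{eq:sum}, the two sums are $\bigo(\Lambda/c)$ and $\bigo(\Lambda/\sqrt c)$. By \eqref{eq:sig}, replacing $\sigma(x)$ and $\sigma(y)$ by $\sigma(w)$ costs $\bigo(|u||\nabla^2F_s|)=\bigo(|u|\Lambda)$.
\end{proof}

We need some notation for migration alone. For $0\le\vt\le c/N$ let
\[
L_\vt z=z-\vt u\mathbf e=(x',y'),\qquad x'=(1-\vt)x+\vt y,\qquad y'=\gamma\vt x+(1-\gamma\vt)y .
\]
This map preserves $w$ and does not increase $|u|$. Since $\kappa\le1$, both $1-\vt$ and $1-\gamma\vt$ are bounded below. By concavity,
\begin{equation}\label{eq:L}
\sigma(x')\gtrsim\sigma(x)+\vt\sigma(y),\qquad\sigma(y')\gtrsim\sigma(y)+\vt\sigma(x).
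\end{equation}
In particular $\Lambda\circ L_\vt\lesssim\Lambda$ and $\Gamma\circ L_\vt\lesssim\Gamma$. The semigroup of $\cM$ is $E_sg=g\circ L_{\vt_s}$, with $\vt_s=(1-e^{-\lambda s})/(1+\gamma)$, and $0\le c/N-\vt_\delta\le\kappa^2$. By the chain rule,
\begin{equation}\label{eq:chain}
\partial_xE_s=E_s(\partial_x-\vt_sD),\qquad\partial_yE_s=E_s(\partial_y+\vt_sD).
\end{equation}
By \eqref{eq:L} we have $r_t(x')+\vt r_t(y')\lesssim r_t(x)$, and symmetrically. So $\tilde v_t=E_\delta v_t$ inherits \eqref{eq:S1}:
\begin{equation}\label{eq:vt}
|\partial_x^i\partial_y^j\nabla\tilde v_t|\lesssim e^{-\nu t}r_t(x)^ir_t(y)^j,\qquad i+j\le4 .
\end{equation}
Put $\tilde F=E_\delta F=\delta\sum_{k\ge1}\tilde v_{k\delta}$.

Both $K(z,\cdot)$ and $P^0_\delta(z,\cdot)$ are product measures. Apply Lemma~\ref{lem:couple} to each coordinate, with $\tau=1/(2N)$ and $\tau=1/(2M)$ respectively. Since $|\sqrt{\sigma(\tilde x)}-\sqrt{\sigma(x)}|\lesssim\sqrt\delta$, and likewise for $y$, this couples the two measures at $L^2$ distance $\bigo(\delta)$. Also $\E|Z'-\hat Z|\lesssim\kappa\E|\hat U|+\delta\sqrt c\lesssim\delta\sqrt c$. Hence $\dW(\pi_N,\pi_NP^0_\delta)\lesssim\delta\sqrt c$. Telescoping with Lemma~\ref{lem:decay} gives
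\begin{equation}\label{eq:near}
\dW(\pi_N,\pi_NP_s^0)\lesssim s\sqrt c,\qquad s=\delta,2\delta,\dots
\end{equation}

The pointwise bound \eqref{eq:vt} would lose a factor $\log N$ in the next lemma. We avoid this by replacing $\pi_N$ with the smoother measure $\pi_NP_s^0$ and balancing the two errors, an idea from \cite{FP,DR}.

\begin{lemma}\label{lem:third}
We have $|\pi_N[\sigma(x)\sigma'(x)\partial_x^3\tilde F]|\lesssim\sqrt c$, and likewise with $y$ in place of $x$.
\end{lemma}
\begin{proof}
By \eqref{eq:vt}, the terms of $\tilde F$ with $k\delta>1$ contribute $\bigo(1)$. For $\delta\le t\le1$ put
\[
\cA^x=\sigma(x)\partial_x^2+(a_1-ax)\partial_x,\qquad G_t=\sigma'(x)\partial_x\tilde v_t,\qquad\varphi_t=\cA^xG_t .
\]
Then $\varphi_t=\sigma(x)\sigma'(x)\partial_x^3\tilde v_t+\bigo(\mathbf r_t)$. The error contributes $\bigo(\pi_N\Lambda)=\bigo(1)$ by \eqref{eq:sum}, so it suffices to bound $\pi_N\varphi_t$. From \eqref{eq:vt},
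\[
|G_t|\lesssim1,\qquad|\varphi_t|\lesssim1/t,\qquad|\partial_x\varphi_t|\lesssim r_t(x)/t,\qquad|\partial_y\varphi_t|\lesssim r_t(y)/t .
\]
Let $\omega_*(z)=\min\{\omega(x),\omega(y)\}$. Integrating along a segment, with the concavity bound used in Lemma~\ref{lem:taylor}, gives
\[
|\varphi_t(z')-\varphi_t(z)|\lesssim\frac1t\min\Big\{1,\frac{|z'-z|}{\sqrt{t\omega_*(z)}}\Big\}\le t^{-1-\eta/2}|z'-z|^\eta\omega_*(z)^{-\eta/2}.
\]
Choose a multiple $s$ of $\delta$ in $[t^{3/4},2t^{3/4}]$, and take an optimal coupling in \eqref{eq:near}. The Cauchy-Schwarz and Jensen inequalities and Lemma~\ref{lem:neg} give
\[
|\pi_N\varphi_t-\pi_NP^0_s\varphi_t|\lesssim t^{-1-\eta/2}(s\sqrt c)^\eta\lesssim c^{\eta/2}t^{-1+\eta/4}.
\]
The operator $\cA^x$ commutes with $P^0_s$. So \eqref{eq:S0} gives $|P^0_s\varphi_t|=|\cA^xP_s^0G_t|\lesssim1/s\le t^{-3/4}$. Both powers of $t$ are integrable at $0$. Hence $\delta\sum_{k\delta\le1}|\pi_N\varphi_{k\delta}|\lesssim c^{\eta/2}\le\sqrt c$. The argument for $y$ is the same.
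\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wass}]
By \eqref{eq:dstein} and stationarity,
\[
\pi_N\bar h=\pi_N(h-P_\delta h)+\delta^{-1}(T_1+T_2+T_3),
\]
where
\[
T_1=\pi_N(K-P^0_\delta)\tilde F,\qquad T_2=\pi_NK(S-E_\delta)F,\qquad T_3=\pi_N(P^0_\delta E_\delta-P_\delta)F .
\]
We have $P_\delta h-P^0_\delta h=\int_0^\delta P_s^0\cM P_{\delta-s}h\,ds$ and $|\cM P_{\delta-s}h|\lesssim c|u|$. So Lemma~\ref{lem:neg} and \eqref{eq:near} give $|\pi_N(h-P_\delta h)|\lesssim\delta\sqrt c$. It remains to show that each $T_i$ is $\bigo(\delta^2\sqrt c)$.

\emph{The term $T_1$.} By \eqref{eq:vt} and \eqref{eq:sum}, $|\nabla\tilde F|+|\nabla^2\tilde F|\lesssim\Lambda$ and $|\nabla^3\tilde F|\lesssim1/\delta$. Moreover, Lemma~\ref{lem:taylor} applies to $\tilde F$ with $k=3$ and $A\lesssim\delta\sum_j(j\delta)^{-3/2}\lesssim\delta^{-1/2}$. Under the coupling described before \eqref{eq:near}, the Taylor remainder therefore contributes $\bigo(\delta^2)$.

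Now compare the moments of the increments, using $P^0_\delta=I+\delta\cA_0+\frac12\delta^2\cA_0^2+\bigo(\delta^3)$ on cubic polynomials. Moments of order one and two differ by $\bigo(\delta^2)$. By independence of the coordinates, the mixed third moments differ by $\bigo(\delta^3)$. Up to $\bigo(\delta^3)$, the third moments of the $x$ increment under $K$ and $P^0_\delta$ are
\[
\delta^2\sigma(x)\big[4\sigma'(x)+6(a_1-ax)\big]\qquad\text{and}\qquad\delta^2\sigma(x)\big[6\sigma'(x)+6(a_1-ax)\big].
\]
The $y$ increment is analogous, with $\gamma\delta$ in place of $\delta$. Thus
\[
(K-P_\delta^0)\tilde F=-\frac{\delta^2}3\big[\sigma(x)\sigma'(x)\partial_x^3\tilde F+\gamma^2\sigma(y)\sigma'(y)\partial_y^3\tilde F\big]+\bigo(\delta^2\Lambda),
\]
and Lemmas~\ref{lem:neg} and~\ref{lem:third} give $|T_1|\lesssim\delta^2\sqrt c$.

\emph{The term $T_2$.} Write $Z'=L_{c/N}\hat Z+\xi\mathbf e$, where $N\xi=(H_2-c\hat Y)-(H_1-c\hat X)$ has mean zero given $\hat Z$. By Lemmas~\ref{lem:neg} and~\ref{lem:factors},
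\[
\E|F(L_{c/N}\hat Z)-F(L_{\vt_\delta}\hat Z)|\lesssim\kappa^2c^{-1}\E[|\hat U|\Lambda(\hat Z)]\lesssim\delta^2\sqrt c .
\]
On the segment from $L_{c/N}\hat Z$ to $Z'$ we have $w=W'$. By convexity, on this segment
\[
\Gamma\lesssim\Gamma_*:=(|\hat U|+|U'|+c^{-1/2})(\Lambda(\hat Z)+\Lambda(Z')).
\]
Taylor expansion along $\mathbf e$ and Lemma~\ref{lem:factors} give
\[
|\E F(Z')-\E F(L_{c/N}\hat Z)|\lesssim\E[\Gamma_*\,\xi^2/\sigma(W')].
\]
If $\sigma(W')=0$ then $\xi=0$. Otherwise $\sigma(W')\gtrsim\delta$, and so $\sigma(W')\gtrsim\omega(X')$. By \eqref{eq:ros}, \eqref{eq:sig} and Lemma~\ref{lem:neg},
\[
\E\big(N^2\xi^2/\sigma(W')\big)^{1+\eta}\lesssim c^{1+\eta}+c\,\E\omega(X')^{-\eta}\lesssim c^{1+\eta}.
\]
Lemmas~\ref{lem:U} and~\ref{lem:neg} give $\|\Gamma_*\|_{1+1/\eta}\lesssim c^{-1/2}$. By H\"older's inequality, $|T_2|\lesssim\delta^2\sqrt c$.

\emph{The term $T_3$.} Differentiating $P_s^0E_sP_{\delta-s}F$ in $s$ gives
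\[
T_3=\int_0^\delta\pi_NP^0_s(\cA_0E_s-E_s\cA_0)F_{\delta-s}\,ds .
\]
Put $g=F_{\delta-s}$, $\vt=\vt_s$ and $(x',y')=L_\vt z$. By \eqref{eq:chain}, $(\cA^xE_s-E_s\cA^x)g(z)$ equals
\[
[\sigma(x)-\sigma(x')]\partial_x^2g+a(x'-x)\partial_xg+\sigma(x)(\vt^2D^2g-2\vt\partial_xDg)-\vt(a_1-ax)Dg,
\]
where the derivatives of $g$ are evaluated at $L_\vt z$. We have $|x'-x|=\vt|u|$, $\vt\le\kappa$ and $\sigma(x)\lesssim\sigma(w)$. So Lemma~\ref{lem:factors} bounds this expression by $C\kappa\Gamma(z)$. The $y$ part is treated in the same way. By Lemma~\ref{lem:neg}, $|T_3|\lesssim\delta\kappa c^{-1/2}\lesssim\delta^2\sqrt c$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
The lower bounds come from stationarity identities for simple test functions. Since $\E\mu_W=0$ and $\E W'^2=\E W^2$,
\begin{equation}\label{eq:W2}
2\Cov(W,\mu_W)+\E\mu_W^2+\E s^2=0 .
\end{equation}
By \eqref{eq:muW} and \eqref{eq:sW}, this becomes
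\begin{equation}\label{eq:star}
\E\sigma(W)-m\Var W=k_1\Cov(W,U)-k_2\E[\sigma'(W)U]+k_3\E U^2+\bigo(\delta).
\end{equation}
We also need the inequality
\begin{align}
\Var(U'|Z)&\ge\frac{\sigma(\tilde X)}N+\frac{\theta\sigma(\tilde Y)}M+c\Big(\frac1{M^2}-\frac1{N^2}\Big)\big(\sigma(\tilde X)-\sigma(\tilde Y)\big)\notag\\
&\ge\frac{\sigma(X)}N+\frac{\theta\sigma(Y)}M-C(\kappa\delta|U|+\delta^2).\label{eq:varU}
\end{align}
In the two-island model the first line is an equality. In the seed-bank model $\Var(H_2|Z)\ge c(1-c/M)\sigma(Y)$, so the left side exceeds the first bound by at least $\kappa(2-\kappa)\sigma(Y)/M$.

\begin{lemma}\label{lem:Ulow}
For $N\ge N_0$ we have $\E U^2\gtrsim1/\ell$.
\end{lemma}
\begin{proof}
We have $\E W=m_1/m+\bigo(\|U\|_2)$ and $\E\sigma(W)+\Var W=\sigma(\E W)$. So \eqref{eq:star} gives
\[
\E\sigma(X)=\frac m{1+m}\,\sigma(m_1/m)+\bigo(\|U\|_2+\delta).
\]
By \eqref{eq:step}, \eqref{eq:varU} and $\E U'^2=\E U^2$, we have $N\kappa(2-\kappa)\E U^2\ge\E\sigma(X)-C(\|U\|_2+\delta)$. Hence $\ell\|U\|_2^2+\|U\|_2\gtrsim1$ for large $N$. The claim follows because $\ell\ge1$.
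\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{The beta approximation.} The left side of \eqref{eq:star} vanishes under $\pi_B$, so it is $\bigo(\dW(\law(W),\pi_B))$. We claim that the right side is at least $k_3\E U^2-C\delta$. If $\theta=1$ and $p=q$, this holds because $k_1=k_2=0$.

If $\theta=0$, then $\E\mu_W=0$ gives $\E\tilde U=\E U$, and \eqref{eq:step} gives $\E U=0$. The first two terms on the right of \eqref{eq:star} therefore sum to $(k_1+2k_2)\E[WU]$, where $k_1,k_2>0$. The increment $Y'-Y$ has conditional mean $\rho\kappa(U+\bigo(\delta))$ and conditional variance $\bigo(\kappa\delta)$. So $\E Y'^2=\E Y^2$ gives $\E[YU]=-\frac12\rho\kappa\E U^2+\bigo(\delta)$. Since $W=Y+\rho U$,
\[
\E[WU]=\rho(1-\kappa/2)\E U^2+\bigo(\delta)\ge-C\delta,
\]
which proves the claim.

Lemma~\ref{lem:Ulow} now yields $\dW(\law(W),\pi_B)+\delta\gtrsim1/\ell$. Testing against the distance to the lattice $(N+M)^{-1}\mathbb Z$ shows that $\dW(\law(W),\pi_B)\gtrsim\delta$, because the density of $\pi_B$ is bounded below on $[1/4,3/4]$. The two bounds together give the result.

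\emph{The distance $d_4$.} Write $d=d_4(\pi_N,\pi)$. We first show that $d\gtrsim\delta$. Put $J=N\E(\tilde X-X)$, which equals $-M\E(\tilde Y-Y)$ because $\E\mu_W=0$. By \eqref{eq:step},
\begin{equation}\label{eq:Au}
\delta(\cA u)(Z)-\E[U'-U|Z]=\kappa(\tilde U-U).
\end{equation}
So $\pi_N[\delta\cA u]=\kappa J(1/N+1/M)$. The linear function $\delta\cA u$ has coefficients $\bigo(\kappa)$ and mean zero under $\pi$. Hence $|J|\lesssim Nd$.

The quadratic $\cA(w^2)$ has bounded coefficients and mean zero under $\pi$. By \eqref{eq:W2},
\begin{align*}
-\delta\pi_N\cA(w^2)&=\E\mu_W^2+\frac{N\E[\sigma(\tilde X)-\sigma(X)]+\theta M\E[\sigma(\tilde Y)-\sigma(Y)]}{(N+M)^2}\\
&\ge\frac{2Np\Var X+2Mq\Var Y-C|J|-C\delta}{(N+M)^2}.
\end{align*}
Therefore $v=\Var X+\theta\Var Y$ satisfies $v\lesssim Nd+\delta$. On the other hand $\Var\mu_W\lesssim\delta^2v$, so \eqref{eq:W2} gives $\E\sigma(X)\lesssim\sqrt v+\delta$. Moreover,
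\[
\E\sigma(X)+\Var X=\sigma(\E X)=\sigma(p_1/p)+\bigo(|J|).
\]
Thus $1\lesssim\sqrt v+|J|+\delta$, and so $Nd\gtrsim1$ for large $N$.

If $\kappa\le1$, then $\kappa/\ell\asymp\delta$ and we are done. If $\kappa>1$, Theorem~\ref{thm:diff} gives $\pi[u^2]\lesssim\delta$. By Lemma~\ref{lem:Ulow}, $1/\ell\lesssim\E U^2\lesssim d+\delta\lesssim d$.

\emph{The distance $\dW$.} Since $\dW\ge d_4$, we may assume that $\ell$ exceeds a large constant. For $0<\ve<1$ let $f(u)=(1+\ve^2\ell u^2)^{1/2}$. Then
\[
|f^{(j)}|\lesssim\ve^j\ell^{j/2}\quad(1\le j\le4),\qquad|uf''|\lesssim\sqrt\ell,\qquad f''\ge\ve^2\ell\big(1-\tfrac32\ve^2\ell u^2\big)_+ .
\]
Regarding $f$ as a function of $z$, we get $|\cA f|_1\lesssim c\sqrt\ell+\ell^{3/2}\lesssim c\sqrt\ell$.

Let $\mu_U=\E[U'-U|Z]=-\kappa U+\bigo(\delta)$. By Lemmas~\ref{lem:U} and~\ref{lem:Ulow}, $\|\mu_U\|_4\lesssim\kappa/\sqrt\ell$ and, for large $\ell$, $\E\mu_U^2\gtrsim\kappa^2/\ell$. Given $Z$, the variable $U'$ is an affine function of independent binomial or hypergeometric counts, with coefficients $\bigo(\delta)$. Its conditional variance is $\bigo(\delta)$, and its third and fourth conditional central moments are $\bigo(\delta^2)$. Since $\delta\lesssim\kappa/\ell$,
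\[
\E\big|\E[(U'-U)^3|Z]\big|\lesssim\kappa^2\ell^{-3/2},\qquad\E(U'-U)^4\lesssim\kappa^2\ell^{-2}.
\]
Expand $0=\E[f(U')-f(U)]$ with a fourth order remainder. Using \eqref{eq:Au} for the first order term and \eqref{eq:varU} for the second,
\begin{align*}
-\delta\pi_N\cA f&\ge\tfrac12\E[\mu_U^2f''(U)]-C\kappa\delta\sqrt\ell-C\ell(\kappa\delta\E|U|+\delta^2)-C\ve^3\kappa^2\\
&\ge\kappa^2\big(C^{-1}\ve^2-C\ve^3-C\ell^{-1/2}\big).
\end{align*}
Fix $\ve$ small, and then take $\ell$ large. This gives $|\pi_N\cA f|\gtrsim\kappa^2/\delta$. Since $\pi\cA f=0$,
\[
\dW(\pi_N,\pi)\gtrsim\frac{\kappa^2}{\delta c\sqrt\ell}\asymp\frac\kappa{\sqrt\ell}.\qedhere
\]
\end{proof}

\end{document}
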